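\documentclass{lmcs}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\Suc}{\mathsf{Suc}}
\newcommand{\cons}{\mathbin{::}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\CC}{\mathcal{C}}

\begin{document}

\title[Existential rules with zero]{Existential rules with zero:\\ the FUS/FES conjecture is false}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Queries can be answered under existential rules either by rewriting the query or by completing the database to a finite universal model. The FUS/FES conjecture predicts that a theory which always allows both methods is uniformly bounded.

We refute the conjecture. In fact, for such theories the depth of universal models can exceed any given computable function, and boundedness is undecidable. The proof treats structures up to homomorphisms in both directions and uses the resulting freedom to choose witnesses. The same method shows that rewritings can exceed any given computable size.
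\end{abstract}

\maketitle

\section*{Introduction}

Existential rules, or tuple-generating dependencies, are the axioms of regular logic: each says that one conjunctive query implies another. It is undecidable whether a database and a finite set of rules entail a query, and there are two classical ways to regain decidability~\cite{BLMS}. A theory is a \emph{finite expansion set} (FES) if every database has a finite universal model. It is a \emph{finite unification set} (FUS) if every query can be rewritten into a finite union of queries that is evaluated on the database alone.

Both properties limit the number of rounds for which the rules must be applied. In the first case the limit depends only on the database, and in the second only on the query. The \emph{FUS/FES conjecture} says that a theory with both properties has a limit that depends on neither. The question goes back to Lecl\`ere, Mugnier and Ulliana~\cite{LMU}. Bourhis et al.~\cite{Bourhis} proved its analogues for the oblivious and semi-oblivious chase. Ostropolski-Nalewaja, Marcinkowski, Carral and Rudolph~\cite{Journey}, whose formulation we follow, proved it for the large class of local theories.

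\medskip

We work up to an equivalence like that of the $\mathsf{Span}^{\sim}$ construction of Bonchi, Seeber and Soboci\'nski~\cite{BSS}. They order spans by the mere existence of a map, and identify two spans when there are maps both ways. Uniqueness then plays no role: every weak pullback gives the same composite, and an inequality is proved by choosing witnesses. The three properties in the conjecture depend only on the classes of the stages of the chase under this equivalence. We may therefore replace the usual free witnesses by any others that the theory provides.

Our theories provide a \emph{zero}. This is an element that can serve as the witness whenever two designated inputs of a rule coincide, or one of the inputs is already a zero. The first clause lets rules behave as if they could test inequality. The second forces rewritability, because a query can be folded onto the zero above any height that it skips.

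\medskip

The first result is that the FUS/FES conjecture is false (Theorem~\ref{thm:main}). Besides the zero, it needs a computation that can run arbitrarily long, yet stops on every finite database. This includes databases that describe corrupt intermediate states with cyclic lists and stacks. We give such a computation with four transitions.

The second result determines how badly the conjecture fails. The depth of universal models of a FES theory is always bounded by a computable function, and adding FUS gives no better bound (Theorem~\ref{thm:growth}). Boundedness also remains undecidable for theories with both properties (Corollary~\ref{cor:undec}).

The third result is the corresponding statement for queries. The largest lower bounds on rewritings known to us are the towers of exponentials of fixed height in~\cite{Journey}. We obtain every computable lower bound (Theorem~\ref{thm:rewriting}), which is again optimal.

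\emph{Structure of the paper.} Section~\ref{sec:chase} describes the chase up to equivalence and Section~\ref{sec:conj} states the conjecture. Section~\ref{sec:machines} introduces machines, which Section~\ref{sec:zero} turns into theories with zero. The counterexample is completed in Section~\ref{sec:rep}. Sections~\ref{sec:growth} and~\ref{sec:rewriting} contain the two quantitative results, and Section~\ref{sec:related} discusses earlier work.

\section{The chase up to equivalence}\label{sec:chase}

Signatures are finite and relational, with predicates of positive arity. A \emph{structure} $A$ is a set of atoms, and $\dom A$ is the set of elements occurring in them. A \emph{database} is a finite structure. A \emph{query} $q(\bar x)$ is a finite structure with a tuple of distinguished elements. We write $A\models q(\bar a)$ if some homomorphism $q\to A$ sends $\bar x$ to $\bar a$.

\begin{defi}
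A \emph{rule} is a formula $\beta(\bar x)\to\exists\bar y\,\gamma(\bar x,\bar y)$, where the body $\beta$ and the head $\gamma$ are nonempty conjunctions of atoms without constants or equality, and $\bar x$ lists the variables of $\beta$. It is \emph{single-head} if $\gamma$ is one atom. A \emph{theory} is a finite set of rules.

A \emph{match} of the rule in $A$ is a tuple $\bar u$ with $\beta(\bar u)\subseteq A$. A \emph{witness} for it in $B$ is a tuple $\bar v$ with $\gamma(\bar u,\bar v)\subseteq B$. A \emph{model} is a structure in which every match has a witness.
\end{defi}

Fix a theory $T$ and a database $D$. Put $\Ch_0(D)=D$. Obtain $\Ch_{k+1}(D)$ from $\Ch_k(D)$ by adding a copy of the head, with new elements for $\bar y$, for every match not treated in an earlier round. The union $\Ch(D)$ is the \emph{chase}. It is standard that $T$ and $D$ entail $q(\bar a)$ exactly when $\Ch(D)\models q(\bar a)$. We omit $D$ when it is clear.

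\begin{defi}
For structures $A,B\supseteq D$, write $A\preceq B$ if there is a homomorphism $A\to B$ \emph{over $D$}, that is, one fixing $\dom D$ pointwise. Write $A\sim B$ if $A\preceq B\preceq A$. A model $M\supseteq D$ is \emph{universal} if $M\preceq\Ch$.
\end{defi}

Regard $A$ as the cospan $D\to A\leftarrow\emptyset$. Then $\preceq$ is the reverse of the order of $\mathsf{Cospan}^{\sim}$ in~\cite{BSS}, and $\sim$ is its equality. The next lemma plays the part of the weak universal property.

\begin{lem}\label{lem:choice}
Let $D\subseteq B_0\subseteq B_1\subseteq\cdots$ be structures such that every match in $B_k$ has a witness in $B_{k+1}$. Then $\Ch_k\preceq B_k$ for all $k$, and $\Ch\preceq\bigcup_kB_k$.
\end{lem}
\begin{proof}
A homomorphism $\Ch_k\to B_k$ sends matches to matches. Extend it to $\Ch_{k+1}$ by choosing a witness in $B_{k+1}$ for the image of each newly treated match.
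\end{proof}

\begin{rem}
The Skolem chase used in~\cite{Journey} lets some matches share their new elements. Its $k$-th stage maps to $\Ch_k$, and Lemma~\ref{lem:choice} gives a map back. The definitions below are therefore the same for either chase.
\end{rem}

\section{Rewritability and termination}\label{sec:conj}

Say that \emph{$k$ rounds suffice} for $q$ and $D$ if $\Ch(D)\models q(\bar a)$ implies $\Ch_k(D)\models q(\bar a)$ for all tuples $\bar a$ in $\dom D$.

\begin{defi}
A theory is
\begin{itemize}
\item \emph{rewritable} (FUS) if for each $q$ some number of rounds suffices for all $D$;
\item \emph{terminating} (FES) if for each $D$ some number of rounds suffices for all $q$;
\item \emph{bounded} if some number of rounds suffices for all $q$ and all $D$.
\end{itemize}
\end{defi}

The first property is also called bounded derivation depth. It holds exactly when every query $q$ has a \emph{rewriting}: a finite set of queries $q_i$ such that, for all $D$ and $\bar a$, we have $\Ch(D)\models q(\bar a)$ iff $D\models q_i(\bar a)$ for some $i$~\cite{CGL,Journey}. The second property is also called core termination.

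Let $\depth_T(D)$ be the least $k$ with $\Ch\preceq\Ch_k$, or $\infty$ if there is none.

\begin{lem}\label{lem:depth}
For a given $D$, $k$ rounds suffice for all queries iff $\depth_T(D)\le k$. If $T$ is terminating, then $\depth_T$ is computable.
\end{lem}
\begin{proof}
Each $\Ch_j$ is finite, and is itself a query with distinguished elements $\dom D$. Hence $k$ rounds suffice iff $\Ch_j\preceq\Ch_k$ for all $j$. By K\"onig's lemma this is equivalent to $\Ch\preceq\Ch_k$.

Choosing witnesses shows that $\Ch_j\preceq\Ch_k$ implies $\Ch_{j+1}\preceq\Ch_{k+1}$. So $\depth_T(D)$ is the least $k$ with $\Ch_{k+1}\preceq\Ch_k$, which can be found by search.
\end{proof}

If $D$ has a finite universal model $M$, then $\Ch\preceq M\preceq\Ch_k$ for some $k$, so its depth is finite.

The FUS/FES conjecture states that every rewritable and terminating theory is bounded.

\begin{thm}\label{thm:main}
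There is a theory of single-head rules which is rewritable, has a finite universal model over every database, and is not bounded.
\end{thm}

The proof is in Section~\ref{sec:rep}. It rests on a general translation from machines to theories, which we develop first.

\section{Machines}\label{sec:machines}

Our machines rewrite terms at the root. Terms may contain \emph{data}: values from an infinite set which can only be moved, compared and freshly generated.

\begin{defi}
A \emph{machine} has a finite many-sorted set of function symbols with two distinguished sorts, $\mathit{data}$ and $\mathit{conf}$. No symbol has result sort $\mathit{data}$, and none has an argument of sort $\mathit{conf}$. We assume that every sort has a ground term over any nonempty set of data. A \emph{configuration} is a ground term of sort $\mathit{conf}$.

The machine also has finitely many \emph{transitions} $L\Rightarrow R$, where $L$ and $R$ are non-variable terms of sort $\mathit{conf}$ containing no data values, such that
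\begin{itemize}
\item no variable is repeated in $L$ or in $R$;
\item every variable of $L$ occurs in $R$;
\item the other variables of $R$, called \emph{fresh}, have sort $\mathit{data}$.
\end{itemize}
A transition may carry a \emph{guard} $a\ne b$, where $a,b$ are data variables of $L$.

A \emph{run} is a sequence of configurations in which each step is an instance of a transition. The guard must hold, and the fresh variables must receive distinct values not seen earlier in the run. The \emph{length} of a run is its number of steps.
\end{defi}

A run may start from any configuration, because a database may describe any state of the machine.

\begin{defi}
A machine is \emph{data-bounded} if for every $N$ there is a bound on the length of the runs whose first configuration contains at most $N$ distinct data values.
\end{defi}

\begin{exa}\label{ex:naive}
The bound may not depend on the size of the configuration. Consider the obvious test for repetitions in a list, which begins by comparing the first entry with all the others. It is not data-bounded, since it runs arbitrarily long on the lists $a,b,b,\dots,b$. A cyclic database with a few atoms represents all these lists at once.
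\end{exa}

To pass from terms to atoms, regard each $n$-ary function symbol $f$ as an $(n+1)$-ary predicate. We call an atom $f(u_1,\dots,u_n,u)$ a \emph{record} with \emph{name} $u$. The \emph{flattening} of a term gives a new name to each occurrence of a function symbol and lists the corresponding records. Variables and data values stand for themselves. In particular, a configuration $c$ flattens to a database $D_c$.

For a transition $\delta\colon L\Rightarrow R$, let $\beta_\delta(\bar x)$ be the flattening of $L$, where $\bar x$ lists all its variables and names. Let $\gamma_\delta(\bar x,\bar y)$ be the flattening of $R$, where $\bar y$ lists its names and the fresh variables. The tuples $\bar x$ and $\bar y$ are disjoint, and every record of $\gamma_\delta$ has its name in $\bar y$.

\section{The zero construction}\label{sec:zero}

We write $U(\bar x)$ for the conjunction of the atoms $U(x_i)$.

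\begin{defi}
Let $\PP$ be a machine. The theory $T_\PP$ uses the record predicates, unary predicates $U$ and $Z$, and a predicate $F_\delta$ for each transition $\delta$. Its rules are
\begin{align}
\beta_\delta(\bar x)&\to\exists\bar y\,F_\delta(\bar x,\bar y),\tag{T1}\\
F_\delta(\bar x,\bar y)&\to\alpha &&\text{for each atom $\alpha$ of $\gamma_\delta$},\tag{T2}\\
P(x_1,\dots,x_n)&\to U(x_i) &&\text{for each predicate $P$ and each $i$},\tag{T3}\\
U(x)&\to\exists z\,Z(z),\tag{T4}\\
U(\bar x)\wedge Z(x_i)\wedge Z(z)&\to F_\delta(\bar x,z,\dots,z) &&\text{for each $i$},\tag{T5}\\
U(\bar x')\wedge Z(z)&\to F_\delta(\bar x',z,\dots,z) &&\text{if $\delta$ has a guard $a\ne b$}.\tag{T6}
\end{align}
In (T6), $\bar x'$ is $\bar x$ with $b$ replaced by $a$. Elements satisfying $Z$ are called \emph{zeros}.
\end{defi}

All these rules are single-head. Rule (T1) ignores the guard, so the chase carries on when a guard fails. However, (T6) then offers a second witness, and we are free to prefer it.

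The empty database is its own chase, so fix a nonempty database $D$ over the full signature of $T_\PP$. Let $A_0$ be the closure of $D$ under (T2). To obtain $A_{k+1}$ from $A_k$, consider each transition $\delta$ and each match $\bar u$ of $\beta_\delta$ in $A_k$ that satisfies the guard and was not treated before. Add a tuple $\bar v$ of new elements, together with $F_\delta(\bar u,\bar v)$ and $\gamma_\delta(\bar u,\bar v)$. We call this a \emph{firing}, and give the new elements \emph{height} $k+1$. The elements of $D$ have height $0$. Put $A=\bigcup_kA_k$.

Since every new record has a new name, the following facts hold.
\begin{itemize}
\item[(H1)] If a firing creates elements of height $k+1$, then the greatest height in its match $\bar u$ is exactly $k$.
\item[(H2)] A record of $A$ with name in $\dom D$ lies in $A_0$, so all its entries are in $\dom D$. Any other element names at most one record, which was created together with it.
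\end{itemize}

Now add to $A_k$ a new element $0$ of height $0$, the atom $Z(0)$, and $U(u)$ for every element $u$. Call a tuple $\bar u$ of these elements \emph{$\delta$-degenerate} if it contains a zero or violates the guard of $\delta$. For every such tuple of the right length and every zero $z$, add the \emph{zero atoms}
\[
F_\delta(\bar u,z,\dots,z)\qquad\text{and}\qquad\gamma_\delta(\bar u,z,\dots,z).
\]
Call the result $M_k$, and put $M=\bigcup_kM_k$.

\begin{lem}\label{lem:sandwich}
$M$ is a model of $T_\PP$. Moreover $\Ch\preceq M$, and $\Ch_k\preceq M_k\preceq\Ch_{2k+5}$ for all $k$.
\end{lem}
\begin{proof}~
\begin{itemize}
\item Each $M_k$ satisfies (T2)--(T6) by construction. Let $\bar u$ be a match of (T1) in $M_k$. If it is degenerate, then $(0,\dots,0)$ is a witness. Otherwise it satisfies the guard and contains no zero. Then $\beta_\delta(\bar u)$ uses no zero atom, so it lies in $A_k$ and has a witness in $A_{k+1}$. Thus $M$ is a model, and Lemma~\ref{lem:choice} gives $\Ch_k\preceq M_k$ and $\Ch\preceq M$.
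\item We have $A_0\subseteq\Ch_1$, and each firing is imitated by (T1) followed by (T2). Hence $A_k\preceq\Ch_{2k+1}$. Extend this homomorphism by sending $0$ to a zero created in round $2$. The images of the $U$-atoms are present by round $2k+3$. The map sends degenerate tuples to degenerate tuples, so the images of the zero atoms are present two rounds later.\qedhere
\end{itemize}
\end{proof}

\begin{prop}\label{prop:fus}
For every machine $\PP$, the theory $T_\PP$ is rewritable. For a query with $n$ elements, $2n+5$ rounds suffice.
\end{prop}
\begin{proof}
Suppose $\Ch\models q(\bar a)$. By Lemma~\ref{lem:sandwich} there is a homomorphism $h\colon q\to M$ sending the distinguished tuple to $\bar a$. Choose $k\le n$ such that no element in the image of $h$ has height $k+1$. Define $\pi\colon\dom M\to\dom M_k$ by fixing the elements of height at most $k$ and sending all others to $0$. We check that $\pi$ sends every atom in the image of $h$ into $M_k$.
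\begin{itemize}
\item Atoms of $A_k$ and $Z$-atoms are fixed, and $U$ holds everywhere.
\item Zero atoms go to zero atoms, because $\pi$ preserves equalities and fixes zeros.
\item Any other atom comes from a firing $F_\delta(\bar u,\bar v)$ with $\bar v$ of height $j>k$, and it contains an entry of $\bar v$. The choice of $k$ gives $j\ge k+2$. By (H1), some entry of $\bar u$ has height greater than $k$. So $\pi(\bar u)$ is degenerate and $\pi(\bar v)=(0,\dots,0)$, and the image is a zero atom.
\end{itemize}
Hence $M_k\models q(\bar a)$, and therefore $\Ch_{2n+5}\models q(\bar a)$.
\end{proof}

The next two lemmas relate the depth of $T_\PP$ to the runs of $\PP$.

\begin{lem}\label{lem:lower}
If $\PP$ has a run of length $n$ from $c$, then $\depth_{T_\PP}(D_c)\ge n$, and every universal model over $D_c$ has at least $n$ elements.
\end{lem}
\begin{proof}
Take $D=D_c$ and let $c=c_0,\dots,c_n$ be the run. By induction, $A_j$ contains a copy of the flattening of $c_j$ whose root has height $j$. Indeed, distinct data values are distinct elements of that copy, so the next step of the run gives a firing. Thus $A_n$ has elements of all heights up to $n$.

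We claim that every homomorphism $g\colon A_n\to M$ over $D$ is the inclusion. Consider a firing $F_\delta(\bar u,\bar v)$, and assume by induction that $g$ fixes $\bar u$. The database has no $Z$-atoms, so $\bar u$ is not degenerate. It has no $F_\delta$-atoms either, so $F_\delta(\bar u,\bar v)$ is the only $F_\delta$-atom of $M$ beginning with $\bar u$. Hence $g$ fixes $\bar v$.

If $\Ch\preceq\Ch_k$, then $A_n\preceq\Ch\preceq M_k$, and the claim gives $k\ge n$. If $M'$ is a universal model, then $A_n\preceq M'\preceq M$, and the claim shows that the first map is injective.
\end{proof}

\begin{lem}\label{lem:upper}
Let $D$ be any nonempty database. If $A$ has an element of height $n\ge1$, then $\PP$ has a run of length $n$ whose first configuration has all its data values in $\dom D$.
\end{lem}
\begin{proof}
Symbols of sort $\mathit{conf}$ occur only at the roots of terms. So the root record in the body of a firing either lies in $A_0$ or is the root record created by an earlier firing. Going back from a firing of height $n$, we obtain a chain of firings $e_1,\dots,e_m$ and root names $w_0,\dots,w_m$. Here $w_0\in\dom D$, and $e_j$ reads $w_{j-1}$ and creates $w_j$.

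Starting from $w_j$, pass repeatedly from the name of a record to its other entries. By (H2) and induction on $j$, this reaches only elements of $D$ and elements created by $e_1,\dots,e_j$. It reaches all of the match of $e_{j+1}$. By (H1), $w_j$ therefore has height $j$, and $m=n$.

Use the elements of $A$ as data values. Define the \emph{readings} of an element $u$ at a sort $\sigma$ as follows.
\begin{itemize}
\item If $\sigma=\mathit{data}$, the only reading is $u$.
\item If $u\notin\dom D$ names a record $f(u_1,\dots,u_r,u)$ with $f$ of result sort $\sigma$, the readings are the terms $f(t_1,\dots,t_r)$, where each $t_i$ is a reading of $u_i$ at the appropriate sort.
\item Otherwise, every ground term of sort $\sigma$ with data in $\dom D$ is a reading.
\end{itemize}
The recursion is well founded, since each $u_i$ is older than $u$ or stands for a proper subterm in the same firing. So readings exist.

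Choose a reading $c_n$ of $w_n$ at sort $\mathit{conf}$. Suppose $c_j$ is a reading of $w_j$, and let $L\Rightarrow R$ be the transition of $e_j$. As no variable is repeated in $R$, we have $c_j=R\theta$ for a substitution $\theta$ that assigns to each variable a reading of its value in $e_j$. Put $c_{j-1}=L\theta$.

By induction on the subterms of $L$, this is a reading of $w_{j-1}$. Indeed, by (H2), a matched record is either the unique record with its name, or has all its entries in $\dom D$. In the latter case the readings of those entries use only data in $\dom D$.

Data variables are read as themselves, so the guard holds. The fresh variables receive elements created by $e_j$, which occur in no reading of $w_0,\dots,w_{j-1}$. Thus $c_0,\dots,c_n$ is a run, and $c_0$ is a reading of an element of $D$.
\end{proof}

\begin{prop}\label{prop:fes}
If $\PP$ is data-bounded, then every database has a finite universal model for $T_\PP$. The theory $T_\PP$ is bounded iff there is a bound on the length of all runs of $\PP$.
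\end{prop}
\begin{proof}
Let $b$ bound the runs that start with at most $|\dom D|$ data values. Lemma~\ref{lem:upper} gives $M=M_b$. By Lemma~\ref{lem:sandwich} this is a finite universal model, and $\depth_{T_\PP}(D)\le2b+5$. If one $b$ bounds all runs, then $T_\PP$ is bounded. The converse is Lemma~\ref{lem:lower}.
\end{proof}

\section{Detecting repetitions}\label{sec:rep}

It remains to find a data-bounded machine with arbitrarily long runs. Example~\ref{ex:naive} shows that it must never move far along a list without checking the part already passed. The same applies to a stack of pending calls.

The machine $\RR$ has a sort of lists, built from $\nil$ and $a\cons l$, and a sort of stacks, built from $\mathsf{end}$ and frames $\langle a,l,m,\kappa\rangle$. Here $a,b$ are data, $l,m,r$ are lists and $\kappa$ is a stack. Its transitions are
\begin{align}
S(a\cons l,\,m,\,\kappa)&\Rightarrow G(a,\,l,\,\nil,\,m,\,\kappa),\tag{1}\\
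G(a,\,b\cons l,\,r,\,m,\,\kappa)&\Rightarrow S(b\cons r,\,\nil,\,\langle a,l,m,\kappa\rangle)\qquad\text{if }a\ne b,\tag{2}\\
S(\nil,\,r,\,\langle a,l,m,\kappa\rangle)&\Rightarrow G(a,\,l,\,r,\,m,\,\kappa),\tag{3}\\
G(a,\,\nil,\,r,\,m,\,\kappa)&\Rightarrow S(r,\,a\cons m,\,\kappa).\tag{4}
\end{align}
The machine is deterministic. In state $S$ it removes an entry $a$ from its first list. In state $G$ it compares $a$ with the remaining entries and collects them in $r$, calling itself on $r$ each time $r$ grows.

A run from a configuration with stack $\kappa$ \emph{returns} $m'$ when it first reaches a configuration $S(\nil,m',\kappa)$. Until then it does not inspect $\kappa$. Define
\[
t(0)=0,\qquad t(n+1)=2+t(n)+\sum_{j=1}^{n}\bigl(t(j)+2\bigr).
\]
This function is increasing, and $t(n)\ge2^n$ for $n\ge1$.

\begin{lem}\label{lem:call}
Consider the run from $S(l,m,\kappa)$.
\begin{itemize}
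\item If $l$ has no repetition, it returns after exactly $t(|l|)$ steps. The list returned is a permutation of $l$ followed by $m$.
\item If $l$ has a repetition, it stops at a failed guard within $t(|l|)$ steps, without returning.
\end{itemize}
\end{lem}
\begin{proof}
We use induction on $|l|$, the empty list being trivial. Let $l$ be $a,b_1,\dots,b_n$. After (1), the machine treats $b_1,\dots,b_n$ in turn. At $b_j$ it tests $a\ne b_j$ and, by (2), calls $S$ on a permutation of $b_1,\dots,b_j$. By induction, this call returns a permutation of those entries in $t(j)$ steps if they are distinct, and otherwise stops within $t(j)$ steps. After a return, (3) resumes the loop.

The loop therefore finishes iff $l$ has no repetition. In that case (4) leads to $S(r,a\cons m,\kappa)$, with $r$ a permutation of $b_1,\dots,b_n$, and the induction hypothesis applies once more. The steps add up to $t(n+1)$.
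\end{proof}

\begin{prop}\label{prop:rep}
$\RR$ is data-bounded.
\end{prop}
\begin{proof}
Suppose at most $N$ data values occur, so that every list longer than $N$ has a repetition. Put $t_1=t(N+2)$ and $t_2=(N+2)(t_1+2)$.
\begin{itemize}
\item \emph{From $S(l,m,\kappa)$, the machine returns or stops within $t_1$ steps.} For $|l|\le N+2$ this is Lemma~\ref{lem:call}. Let $l$ be a longer list $a,b_1,b_2,\dots$. The call made at $b_{N+1}$, if it is reached, cannot return. So the machine makes the same transitions as on the first $N+2$ entries of $l$.

\item \emph{From $G(a,l,r,m,\kappa)$, the machine returns or stops within $t_2$ steps. If it returns $m'$, then $|r|\le N$ and $|m'|>|r|$.} It first calls $S$ on lists of lengths $|r|+1,|r|+2,\dots$. At most $N$ of these calls return, so at most $N+1$ are made, and each costs at most $t_1+2$ steps. If the loop finishes, (4) leads to $S(r',a\cons m,\kappa)$ with $|r'|\ge|r|$, which takes at most $t_1$ further steps. By Lemma~\ref{lem:call}, this returns only if $|r'|\le N$, and then $|m'|>|r'|$.
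\end{itemize}
Now take any run. Its first \emph{block} lasts until it returns or stops. After a return the only possible step is (3), which leads to a $G$-configuration whose list $r$ is the list just returned. Start the next block there, and continue in the same way.

Every block has at most $t_2$ steps. From the second block on, the initial value of $|r|$ increases strictly, and a block starting with $|r|>N$ is the last. So there are at most $N+3$ blocks, and the run has length at most $(N+3)(t_2+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The theory $T_\RR$ is rewritable by Proposition~\ref{prop:fus}. It has finite universal models by Propositions~\ref{prop:fes} and~\ref{prop:rep}. Let $c=S(l,\nil,\mathsf{end})$, where $l$ lists $n\ge1$ distinct values. The database $D_c$ has $n+4$ atoms, and Lemmas~\ref{lem:lower} and~\ref{lem:call} give $\depth_{T_\RR}(D_c)\ge2^n$. So $T_\RR$ is not bounded.
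\end{proof}

\begin{rem}
Distinguished elements in queries are not essential. Add a binary predicate $E$ that occurs in no head, and add to $D_c$ a directed $E$-path through all its elements. The proofs are unchanged, and every homomorphism $\Ch_j\to\Ch_k$ now fixes the database. So no number of rounds suffices even for all Boolean queries.
\end{rem}

\section{Large universal models}\label{sec:growth}

By Lemma~\ref{lem:depth}, the depth of a terminating theory is bounded by a computable function of the size of the database. Rewritability does not improve on this.

\begin{thm}\label{thm:growth}
For every computable $g\colon\mathbb N\to\mathbb N$ there are a rewritable single-head theory $T$, with a finite universal model over every database, and databases $D_n$ with $n+O(1)$ atoms, such that $\depth_T(D_n)\ge g(n)$. Every universal model over $D_n$ has at least $g(n)$ elements.
\end{thm}

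We use counter machines with $d$ counters and one halting state $s_{\mathrm h}$. Every other state $s$ carries one instruction of one of two kinds.
\begin{itemize}
\item An \emph{increment}: add one to counter $i$ and go to $s'$.
\item A \emph{test}: if counter $i$ is zero go to $s'$, and otherwise decrement it and go to $s''$.
\end{itemize}
The following fact is classical (compare~\cite{Davis}).

\begin{lem}\label{lem:mortal}
For every computable $g$ there is a counter machine $\CC$ that halts from every state and all counter values, and has the following property. From a state $s_0$ with values $(n,0,\dots,0)$, it takes at least $g(n)$ steps and ends with all counters zero.
\end{lem}
\begin{proof}
Take a machine $\CC_0$ that halts on each input $n$ after at least $g(n)$ steps. Add an input counter $x$, a clock $y$ and scratch counters. The main loop of $\CC$ clears all counters except $x$ and $y$. It then copies $x$ to the input of $\CC_0$ and $y$ to a scratch counter $y'$, restoring $x$ and $y$. Next it simulates $\CC_0$, decrementing $y'$ before each instruction. If $y'$ runs out, it increments $y$ and restarts the main loop. If $\CC_0$ halts, it clears all counters and halts.

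Each inner loop decrements a counter that it never increments. So from anywhere, $\CC$ halts or reaches the start $s_0$ of the main loop. On later visits to $s_0$, $x$ is unchanged and $y$ has grown, so the simulation is eventually completed.
\end{proof}

Fix such a $\CC$. Let $\tau(N)$ be its greatest running time from any state with all counters at most $N$.

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
We extend $\RR$ to a machine $\PP$. Counters are stored as lists $\bar c=(c_1,\dots,c_d)$, and a list $r$ logs the entries removed from them. For each state $s$ of $\CC$, add a configuration symbol $Q_s(r,\bar c)$ and a stack symbol $K_s(\bar c)$. Write $\bar c[l]$ for $\bar c$ with its $i$-th entry replaced by $l$. The new transitions are
\begin{align}
Q_s(r,\bar c)&\Rightarrow Q_{s'}(r,\bar c[a\cons c_i])&&\text{for an increment, with $a$ fresh},\tag{5}\\
Q_s(r,\bar c[\nil])&\Rightarrow Q_{s'}(r,\bar c[\nil])&&\text{for a test},\tag{6}\\
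Q_s(r,\bar c[a\cons c_i])&\Rightarrow S(a\cons r,\nil,K_{s''}(\bar c))&&\text{for a test},\tag{7}\\
S(\nil,r,K_s(\bar c))&\Rightarrow Q_s(r,\bar c)&&\text{for every $s$}.\tag{8}
\end{align}
Transitions (1)--(4) treat $K_s(\bar c)$ like $\mathsf{end}$, so the results of Section~\ref{sec:rep} apply to them.

We show that $\PP$ is data-bounded. Take a run starting with at most $N$ data values. No value is generated before its first $Q$-configuration. From there on, the steps (5)--(7) follow a computation of $\CC$ on the lengths of the lists $c_i$.

By Lemma~\ref{lem:call}, a step (7) is followed by another $Q$-configuration only if $a\cons r$ has no repetition, and the new log is then a permutation of $a\cons r$. So the values removed by the steps (7), except possibly the last, are pairwise distinct. In particular, at most $N+1$ of the entries originally on the counters are removed.

Consequently no test changes its outcome if every initial counter value above $N+2$ is lowered to $N+2$. There are thus at most $\tau(N+2)$ steps (5)--(7), and at most $\tau(N+2)+1$ steps (8). The whole run uses at most $N+\tau(N+2)$ data values, so Proposition~\ref{prop:rep} bounds each of the remaining stretches.

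By Propositions~\ref{prop:fus} and~\ref{prop:fes}, $T=T_\PP$ is rewritable and has finite universal models. Let $D_n$ be the flattening of $Q_{s_0}(\nil,l,\nil,\dots,\nil)$, where $l$ lists $n$ distinct values. In the run from this configuration the log never has a repetition. The run therefore simulates the whole computation of $\CC$ and has length at least $g(n)$. Lemma~\ref{lem:lower} completes the proof.
\end{proof}

\begin{cor}\label{cor:undec}
Boundedness is undecidable for single-head theories, even under the promise that the theory is rewritable and terminating.
\end{cor}
\begin{proof}
Hooper~\cite{Hooper} proved that it is undecidable whether a Turing machine runs forever from some state on some arbitrarily inscribed infinite tape. By compactness, this happens iff it has arbitrarily long runs on finite pieces of tape.

Those are the runs of a machine $\mathcal H$ in our sense. Its root symbol holds the state and the scanned letter, and its two arguments are the halves of the tape, written with unary symbols over a constant. Let $\PP$ run $\mathcal H$ and $\RR$ in lockstep: its root symbols are pairs of root symbols, and its transitions are pairs of transitions on disjoint variables.

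The runs of $\PP$ are the pairs of runs of equal length. So $\PP$ is data-bounded, and it has arbitrarily long runs iff $\mathcal H$ does. Now apply Propositions~\ref{prop:fus} and~\ref{prop:fes}.
\end{proof}

\section{Large rewritings}\label{sec:rewriting}

For a rewritable theory, a rewriting can be computed from the query~\cite{KLMT}, so its size has a computable bound. The zero shows that nothing better holds in general. In this section, as in the lower bounds of~\cite{Journey}, a head may have several atoms.

\begin{thm}\label{thm:rewriting}
For every computable $g$ there are a rewritable theory and Boolean queries $q_n$ with $n+2$ atoms, such that every rewriting of $q_n$ contains a query with at least $g(n)$ atoms.
\end{thm}

The theory runs the machine $\CC$ of Lemma~\ref{lem:mortal} backwards. It uses a predicate $C_s(p,x_1,\dots,x_d)$ for each state $s$, binary predicates $\Suc$ and $E$, and unary predicates $B$, $U$ and $Z$. Its rules are (T3), (T4) and
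\begin{align}
C_{s'}(p,\bar x[y])\wedge\Suc(x_i,y)\wedge E(p,p')&\to C_s(p',\bar x),\tag{R1}\\
C_{s'}(p,\bar x)\wedge B(x_i)\wedge E(p,p')&\to C_s(p',\bar x),\tag{R2}\\
C_{s''}(p,\bar x)\wedge E(p,p')&\to\exists y\,\bigl(\Suc(x_i,y)\wedge C_s(p',\bar x[y])\bigr),\tag{R3}\\
U(x)&\to\exists y\,\Suc(x,y),\tag{R4}\\
Z(z)&\to\Suc(z,z),\tag{R5}\\
U(p)\wedge U(\bar x)\wedge Z(x_i)&\to C_s(p,\bar x),\tag{R6}\\
U(p)\wedge U(\bar x)\wedge\Suc(v,w)\wedge B(w)&\to C_s(p,\bar x).\tag{R7}
\end{align}
There is a rule (R1) for each increment, and rules (R2) and (R3) for each test. Rules (R6) and (R7) are present for all $s$ and $i$. We call $\bar x$ the \emph{counter entries} of $C_s(p,\bar x)$.

Consider the chase of any nonempty database $D$. An element $y$ created by (R3) or (R4) comes with an atom $\Suc(x,y)$, and we call $x$ its \emph{parent}. All other elements, including all zeros, are \emph{roots}. The \emph{level} of an element is its distance from its root. Every $\Suc$-atom joins a parent to its child, or lies in $D$, or is a loop at a zero. In the last two cases it joins roots. All $B$-atoms and $E$-atoms lie in $D$.

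Call a $C$-atom \emph{basic} if it lies in $D$ or is the conclusion of a match of (R6) or (R7) in the chase. For every other $C$-atom, fix an application of (R1), (R2) or (R3) that first produced it. Following the $C$-premises of these applications leads back to a basic atom. We call this sequence of applications the \emph{history} of the atom.

\begin{lem}\label{lem:history}
The history of $C_s(p,\bar x)$ follows, instruction by instruction, an initial part of the computation of $\CC$ from state $s$ with the levels of $\bar x$ as counter values.
\end{lem}
\begin{proof}
If some element satisfying $B$ has a $\Suc$-predecessor, then (R7) makes all $C$-atoms basic and there is nothing to prove. Assume otherwise. We maintain the following invariant for each counter and its entry $x$: the value of the counter is at least the level of $x$, and if it is larger then the root of $x$ has a $\Suc$-predecessor.
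\begin{itemize}
\item Going back through (R1) replaces $x$ by some $y$ with $\Suc(x,y)$, and $\CC$ increments the counter. Either $y$ is a child of $x$, or $y$ is a root with a predecessor. In both cases the invariant is kept.
\item Going back through (R2) requires $B(x)$. Then $x$ is a root without a predecessor, so the value is zero and $\CC$ takes the same branch.
\item Going back through (R3) replaces an element by its parent. The level was positive, so the value is positive and $\CC$ decrements it.\qedhere
\end{itemize}
\end{proof}

\begin{lem}\label{lem:fus2}
The theory is rewritable.
\end{lem}
\begin{proof}
Let $q$ have $n$ elements and let $h\colon q\to\Ch$ be a homomorphism. Choose $k\le n$ such that no element in the image has level $k+1$. Call an element \emph{low} if its level is at most $k$, and \emph{high} otherwise.

Take the histories of those $C$-atoms in the image whose counter entries are all low, and let $H$ be the set of applications in them. By Lemma~\ref{lem:history}, each history has length at most $\tau(n)$, so it involves only levels up to $n+\tau(n)$. Let $Y$ be the closure under parents of the low elements of the image and the elements occurring in $H$. The sizes of $H$ and $Y$ are bounded in terms of $q$ alone.

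We replay this part of the chase, defining a map $\pi\colon Y\to\dom\Ch$ that fixes the elements of $D$. Let $0$ be a zero created in round $2$. Go through the applications in $H$ and the creations of elements of $Y$, in order of rounds.
\begin{itemize}
\item For an application in $H$, apply the same rule to the image of its match. If it creates an element, let $\pi$ send that element to the newly created one.
\item For an element created by (T4), let its image be $0$.
\item For any other element $y$, with parent $x$, let $\pi(y)$ be the child of $\pi(x)$ given by (R4).
\end{itemize}
This map preserves zeros and the $\Suc$-atoms within $Y$. Any map that fixes the elements of $D$ and preserves zeros also preserves basic atoms. The $C$-premise of an application in $H$ is basic or comes from an earlier application in $H$. So every replayed match is indeed a match.

Once some elements exist, their $U$-atoms, loops and basic atoms are present within two rounds. For (R7), note that if the premise $\Suc(v,w)\wedge B(w)$ holds at all, it holds in $\Ch_1$. Each event is therefore replayed at most three rounds after all the previous ones, and the total number of rounds is bounded in terms of $q$.

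Finally, send the low elements of the image of $h$ along $\pi$, and the high ones to $0$. The ends of a $\Suc$-atom in the image are both low or both high, and $\Suc(0,0)$ holds. A $C$-atom in the image is basic, or has a high counter entry and is covered by (R6), or has been replayed. Atoms of the other predicates are clearly preserved. We obtain a homomorphism from $q$ into a stage of the chase bounded in terms of $q$, which agrees with $h$ wherever $h$ takes values in $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rewriting}]
The theory is rewritable by Lemma~\ref{lem:fus2}. Let $m\ge g(n)$ be the running time of $\CC$ from $s_0$ on $(n,0,\dots,0)$. Put
\begin{align*}
q_n&=\{B(x_0),\ \Suc(x_0,x_1),\dots,\Suc(x_{n-1},x_n),\ C_{s_0}(p,x_n,x_0,\dots,x_0)\},\\
D&=\{B(o),\ C_{s_{\mathrm h}}(p_0,o,\dots,o),\ E(p_0,p_1),\dots,E(p_{m-1},p_m)\}.
\end{align*}
Apply (R1)--(R3) along the computation, from its end to its start, representing a counter value $v$ by an element of level $v$ with root $o$. This shows that $\Ch(D)\models q_n$.

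Suppose $D'\subseteq D$ and $\Ch(D')\models q_n$. Then $x_0$ is sent to $o$, and $x_n$ to an element of level $n$ with root $o$. Along the history of the matched $C$-atom, all counter entries have root $o$, so none is a zero. Rule (R7) has no match, since $o$ has no predecessor. The history therefore ends at $C_{s_{\mathrm h}}(p_0,o,\dots,o)$. By Lemma~\ref{lem:history} it has length $m$, so $D'$ contains an $E$-path of length $m$.

Some query in any rewriting of $q_n$ maps into $D$. Its image is such a $D'$, so it has at least $m$ atoms.
\end{proof}

\section{Related work}\label{sec:related}

The closest work is~\cite{Journey}, which proves the FUS/FES conjecture for local theories. In a local theory, each atom of the Skolem chase is derivable from a bounded number of database atoms. The theory $T_\RR$ is far from this, since its last states depend on the whole input list. The same paper constructs, for every $K$, a rewritable theory with $K$-fold exponential rewritings. It uses an element with loops and a rule giving every element successors, and (R4) and (R5) are adapted from these.

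Bourhis et al.~\cite{Bourhis} prove that rewritability and termination of the semi-oblivious chase imply boundedness. For that chase, termination on all databases is determined by a single critical database~\cite{Marnette}, because free witnesses behave well under identification of elements. Our choice of witnesses depends on which elements are distinct, and so escapes that argument. Finite universal models correspond instead to termination of the core chase~\cite{DNR}. We make no claim that every restricted chase sequence of our theories terminates.

Ordering conjunctive queries by homomorphisms is due to Chandra and Merlin~\cite{CM}. The construction $\mathsf{Span}^{\sim}$ appears in Guitart's work~\cite{Guitart}. Bonchi, Seeber and Soboci\'nski connected it with queries in~\cite{GCQ} and with choice in~\cite{BSS}. The order in Lemmas~\ref{lem:choice} and~\ref{lem:sandwich} resembles theirs.

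An element that absorbs rule applications also occurs in the ``emergency brake'' technique for making the chase terminate~\cite{KMR,BCKRT}. There the element is activated when an error is derived. Here it is always present, absorbs only degenerate matches, and is also the source of rewritability.

Protecting a long search by recursive calls is Hooper's idea~\cite{Hooper}. The alternation of a growing and a shrinking loop in $\RR$ is modelled on the machine of Cassaigne, Ollinger and Torres-Avil\'es~\cite{SMART}. Those machines work over a finite alphabet. In $\RR$, the recursion ensures that every long run compares many data values pairwise, which no finite database can sustain.

\end{document}
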